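\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{\Large AN EXACT CRITERION FOR THE HAWKING-PAGE TRANSITION IN EINSTEIN-YANG-MILLS-GAUSS-BONNET THEORY}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper determines when five-dimensional Einstein-Yang-Mills-Gauss-Bonnet theory with $\Lambda=-6/L^2$ and $0\le 8\alpha<L^2$ has a Hawking-Page transition. The free energy is minimized over all spherically symmetric magnetic configurations with the boundary data of the Wu-Yang black hole. We prove that the transition occurs if and only if the charge satisfies $Q^2<\frac5{16}\big(3L^2+\sqrt{9L^4+256\alpha L^2}\big)+8\alpha$. In that case the cold phase is a smooth non-Abelian soliton, lighter than the extremal black hole. Otherwise the Wu-Yang black hole is the only equilibrium state at every temperature. The Davies points and the van der Waals transition of the Wu-Yang family are never reached in equilibrium.
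\end{abstract}

\maketitle

\section{INTRODUCTION}

The horizon of a black hole (BH) gives it an entropy and a temperature [Bekenstein (1973), Hawking (1975)], and two kinds of phase transition are commonly attributed to it. One is placed where the heat capacity diverges [Davies (1977)]. The other is the first order transition of Hawking and Page (1983), where a BH replaces a horizonless state as the state of least free energy. For anti-de Sitter (AdS) BHs with Maxwell charge or a Gauss-Bonnet term, both have been studied in detail [Chamblin et al.\ (1999), Cai (2002), Cveti\v c et al.\ (2002)].

Less is known for Einstein-Yang-Mills-Gauss-Bonnet (EYMGB) theory. Biswas and Chakraborty (2011) examined the $\Lambda=0$ BH of Mazharimousavi and Halilsoy (2007). They found a Davies point, and argued from the sign of the free energy that there is no Hawking-Page transition. For $\Lambda<0$, Flores-Alfonso and Larios (2020) took the extremal BH as the reference state and found van der Waals behaviour. Both studies use one explicit family of BHs, in which the gauge field is frozen at its Wu-Yang (meron) value.

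Empty space cannot compete with this family, because its gauge field at infinity is different. Solutions with a varying gauge field can. In five-dimensional Einstein gravity they were constructed numerically by Okuyama and Maeda (2003), and Brihaye and Radu (2007) defined their mass and action. The analogous four-dimensional solutions have been compared numerically by Mann et al.\ (2006) and Kichakova et al.\ (2015). With a Higgs field, Miyashita and Maeda (2016) found a transition between a monopole and a BH. We know of no criterion for such a transition in five dimensions, even without the Gauss-Bonnet term.

In this work we let the gauge field vary freely and prove a necessary and sufficient condition for a Hawking-Page transition, at finite values of all couplings. Three ideas are borrowed. The first is the variational treatment of the canonical ensemble [Whiting and York (1988), Louko et al.\ (1997); see also Sudarsky and Wald (1992)]. The second is the instability of a charged BH against non-Abelian hair [Lee et al.\ (1992)], which can be detected by the Breitenlohner-Freedman (1982) bound in the extremal AdS$_2$ throat [Hartnoll et al.\ (2008)]. The third is the use of superpotential inequalities to bound the mass [Boucher (1984), Townsend (1984)]. The throat argument gives only a sufficient condition for a linear instability. Our main task is to show that it gives the exact nonlinear threshold, and that below it the equilibrium states are smooth and undergo a first order transition.

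\section{Equilibrium states of EYMGB theory}

We take the gauge group $SU(2)$ and the action
\begin{equation}
I=\frac1{16\pi G}\int d^5x\sqrt{-g}\Big[R+\frac{12}{L^2}+\alpha R_{GB}-Q^2{\cal F}^i_{\mu\nu}{\cal F}^{i\mu\nu}\Big],\qquad 0\le8\alpha<L^2,\quad Q>0 .
\end{equation}
The upper bound on $\alpha$ ensures a non-degenerate AdS vacuum. Let $\omega^i$ be the Maurer-Cartan forms on $S^3$. The static, spherically symmetric, magnetic ansatz is
\begin{equation}\label{ansatz}
ds^2=-\sigma^2f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_3^2,\qquad {\cal A}^i=\frac{1-w(r)}2\,\omega^i ,
\end{equation}
for which ${\cal F}^2=6fw'^2/r^2+6(1-w^2)^2/r^4$. We set $L=1$, $a=2\alpha$, $x=r^2$ and
\[
\mu=x^2+x(1-f)+a(1-f)^2,\qquad N=x^2+x+a-\mu,\qquad Z=x+2a(1-f).
\]
We work on the branch $Z>0$, which has an Einstein limit. On it
\begin{equation}\label{f}
Z^2=(1-4a)x^2+4a\mu,\qquad f=1+\frac{2(x^2-\mu)}{x+Z}=\frac{2N}{x+2a+Z},\qquad \frac{\partial f}{\partial\mu}=-\frac1Z .
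\end{equation}
If $\mu\ge0$ and $N>0$, then $x/Z\le(1-4a)^{-1/2}$ and
\begin{equation}\label{fb}
\frac{N}{x+2a}\le f\le1+\lambda x,\qquad \lambda=\frac2{1+\sqrt{1-4a}}<2 .
\end{equation}

Put $V=(1-w^2)^2$. The reduced action is proportional to $\int\sigma[\mu_x-Q^2(4xfw_x^2+V/x)]dx$, and the field equations are
\begin{align}
\mu_x&=Q^2\big(4xfw_x^2+V/x\big),\label{e1}\\
\sigma_x&=4Q^2\sigma xw_x^2/Z,\qquad \sigma(\infty)=1,\label{e2}\\
(\sigma xfw_x)_x&=-\sigma w(1-w^2)/(2x).\label{e3}
\end{align}
For $a=0$ these are the equations of Okuyama and Maeda (2003). Since $N_x=f+Zf_x$, they imply
\begin{equation}\label{AB}
N_x=A-4Q^2xfw_x^2,\qquad(\sigma xf)_x=\sigma B,\qquad\text{where}\quad A=2x+1-\frac{Q^2V}x,\quad B=f+\frac xZ(A-f).
\end{equation}

\subsection{Calculation of thermodynamic quantities}

We fix the Wu-Yang boundary value $w(\infty)=0$. A subscript $h$ denotes a value at the horizon. With mass and entropy measured in units of $3\pi/8G$, we have
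\begin{align}
&\bullet\ \text{Mass:}& M&=\lim_{x\to\infty}(\mu-Q^2\ln x),\\
&\bullet\ \text{Entropy:}& S(x_h)&=\tfrac{4\pi}3\sqrt{x_h}\,(x_h+6a),\\
&\bullet\ \text{Hawking temperature:}& T_H&=\frac{\sigma_h\sqrt{x_h}\,A_h}{2\pi(x_h+2a)}=\frac{\sigma_hA_h}{S'(x_h)} .\label{TH}
\end{align}
The logarithmic subtraction is the same for all states. The entropy is that of Jacobson and Myers (1993).

The Wu-Yang BHs have $w\equiv0$ and $\sigma\equiv1$. As functions of $x=x_h$, their mass and temperature are
\[
M_W(x)=x^2+x+a-Q^2\ln x,\qquad T_W(x)=\frac{2x^2+x-Q^2}{2\pi\sqrt x\,(x+2a)} .
\]
They exist for $x\ge x_e$, where $2x_e^2+x_e=Q^2$. We write $M_e=M_W(x_e)$ for the extremal mass. The derivative $T_W'$ has the sign of
\begin{equation}\label{Pi}
\Pi(x)=2x^3+(12a-1)x^2+2ax+Q^2(3x+2a).
\end{equation}
The positive zeros of $\Pi$ are the Davies points. By Descartes' rule there are either none, or two $x_-\le x_+$ counted with multiplicity.

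We now define the ensemble. A {\it configuration} is a number $x_h\ge0$ together with functions $\mu,w$ on $(x_h,\infty)$ such that:
\begin{itemize}
\item $w\in H^1_{\rm loc}$, $w(\infty)=0$ and $\int^\infty x^2w_x^2\,dx<\infty$. Hence $xw^2\to0$ at infinity.
\item $\mu\ge0$ is right-continuous, $N>0$, and $N(x_h+)=0$ if $x_h>0$.
\item $d\mu\ge Q^2(4xfw_x^2+V/x)\,dx$ as measures, and $M$ is finite.
\end{itemize}
The inequality is the constraint (\ref{e1}) with extra non-negative energy allowed. Every regular soliton or BH of the form (\ref{ansatz}) with this fall-off is a configuration. The free energy is
\begin{equation}
F(T)=\inf\{M-TS(x_h)\},\qquad T\ge0,
\end{equation}
and an {\it equilibrium state} is a configuration that attains the infimum. Finally, put
\begin{equation}\label{Qc}
x_*=\frac{3+\sqrt{9+128a}}8,\qquad Q_c^2=2x_*^2+x_*=\frac52x_*+4a .
\end{equation}
For $x>0$, the condition $x\ge x_*$ is equivalent to $4x^2-3x\ge8a$. Also, $Q\ge Q_c$ is equivalent to $x_e\ge x_*$.

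\begin{theorem}
Let $0\le a<1/4$ and $Q>0$. Equilibrium states exist at every $T\ge0$ and solve the field equations. For $T>0$ each is a smooth soliton, or a BH with a smooth horizon and $T_H=T$.

(a) If $Q\ge Q_c$, every configuration has $M\ge M_e$. At each $T>0$ the only equilibrium state is the Wu-Yang BH, and $F$ is analytic.

(b) If $Q<Q_c$, there is a first order Hawking-Page transition at a temperature $T_{HP}\in(0,\infty)$. Below $T_{HP}$ the equilibrium states are solitons of mass $M_0<M_e$. Above it they are BHs. At $T_{HP}$ both occur and $F'$ jumps. For all large $T$ the only equilibrium state is a Wu-Yang BH.

(c) If Davies points exist, no Wu-Yang BH with $x_h\le x_+$ is an equilibrium state.
\end{theorem}

In particular, $F(T)$ is also the least free energy among the regular static solutions at temperature $T$. Restoring $L$ and $\alpha$ in (\ref{Qc}) gives the threshold quoted in the abstract.

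\subsection{Existence of equilibrium states}

\begin{lemma}\label{compact}
A sequence of configurations with $M_n$ bounded above has a subsequence converging to a configuration with $x_h\ge\lim x_{h,n}$ and $M\le\lim M_n$. On $(x_h,\infty)$, $\mu_n$ converges almost everywhere and $w_n$ converges locally uniformly. For each $y>x_h$, $\int_y^\infty x^2w_{n,x}^2\,dx$ stays bounded. Moreover, equilibrium states exist at every $T\ge0$.
\end{lemma}

\pf Consider first one configuration, and put $M_+=\max(M,0)$. Let $X$ be the least number $\ge16$ such that $M_++Q^2\ln x\le x^2/4$ for all $x\ge X$.

Suppose that $y>\max(X,x_h)$ and that $\mu\le x^2/2$ on $[y,\infty)$. Then $4xf\ge x^2$ there, by (\ref{fb}). Hardy's inequality $\int_y^\infty w^2\le4\int_y^\infty x^2w_x^2$ and the bound $V\ge1-2w^2$ give
\begin{equation}\label{apriori}
\mu(y)+\frac{Q^2}2\int_y^\infty x^2w_x^2\,dx\le M+Q^2\ln y\le\frac{y^2}4 .
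\end{equation}
The supposition holds for large $y$. Since $\mu$ is monotone and (\ref{apriori}) improves on it, it holds for all $y>\max(X,x_h)$. A horizon has $\mu(x_h+)>x_h^2$, so $x_h<X$. Thus $S(x_h)=O(1+M_+^{3/4})$, and $M$ is bounded below by (\ref{apriori}). Consequently an upper bound on $M-TS$ bounds $M$, uniformly for bounded $T$.

Now take the sequence. By Helly's theorem we may assume that $M_n$ converges, that $x_{h,n}\to x_\infty$, and that $\mu_n$ tends to a right-continuous monotone function $\mu$ at its continuity points. Then $N\ge0$. If $x_\infty>0$, then $N(x_\infty+)=0$, because $\mu_n\ge x_{h,n}^2+x_{h,n}+a$.

Let $x_h$ be the supremum of $x_\infty$ and the zeros of $N$. As $N$ is lower semicontinuous, $N(x_h+)=0$ if $x_h>0$. On a compact subinterval of $(x_h,\infty)$, $N$ has a positive lower bound. By monotonicity of $\mu_n$, so does $N_n$ for large $n$. The constraint then bounds $w_n$ in $H^1$ there, so a subsequence converges weakly and uniformly. Since $f_n\to f$ boundedly almost everywhere, the constraint inequality passes to the limit. So does (\ref{apriori}), which gives the fall-off of $w$ and $M\le\lim M_n$.

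Applying this to a minimizing sequence gives an equilibrium state, since $S$ is increasing. \eop

\subsection{Regularity of equilibrium states}

\begin{lemma}\label{reg}
An equilibrium state solves (\ref{e1})--(\ref{e3}). After replacing $w$ by $-w$ if necessary, $0\le w\le1$ and $w_x\le0$. The state is a smooth soliton, or a smooth BH with $T_H=T>0$, or the extremal Wu-Yang BH. The last case requires $T=0$.
\end{lemma}

\pf {\it Step 1: the field equations.} Let $x_1>x_h$. Let $\tilde\mu$ solve (\ref{e1}) on $[x_1,\infty)$ with the same $w$ and with $0\le\tilde\mu(x_1)\le\mu(x_1)$. The difference $\Delta=\mu-\tilde\mu$ obeys
\[
d\Delta=d\nu-k\Delta\,dx,\qquad k=\frac{8Q^2xw_x^2}{Z+\tilde Z}\in L^1(x_1,\infty),
\]
where $d\nu\ge0$ is the excess in the constraint. Hence $\tilde\mu\le\mu$, and $\tilde M<M$ unless $\tilde\mu\equiv\mu$. Taking $\tilde\mu(x_1)=\mu(x_1)$ shows that an equilibrium state satisfies (\ref{e1}).

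Define $\sigma$ by (\ref{e2}). Vary $w$ by a small multiple of a compactly supported $\phi$ and solve (\ref{e1}) again. This preserves $N>0$, and the first variation of $M$ is $Q^2\int\sigma(8xfw_x\phi_x+V_w\phi/x)\,dx$. So (\ref{e3}) holds, and all fields are smooth on $(x_h,\infty)$.

Replacing $w$ by $\min(|w|,1)$, with the same $\mu$, gives another equilibrium state. It too satisfies (\ref{e1})--(\ref{e3}), so $|w|\le1$. A zero of $|w|$ or of $1-|w|$ would be a double zero, and would make $w$ constant. Thus, up to sign, either $w\equiv0$ or $0<w<1$.

{\it Step 2: monotonicity.} Put $u=1-w$. By (\ref{e3}), $J=\sigma xfu_x$ is nondecreasing. Suppose that $J(x_h+)\ne0$. Since $\sigma\le1$, we have $\mu_x\ge C/(xf)$ near $x_h$ for some $C>0$. If $x_h>0$, then $f\to0$ and $N_x\to-\infty$, which contradicts $N>0=N(x_h+)$. If $x_h=0$, then (\ref{fb}) makes $\mu_x$ non-integrable. Hence $J(x_h+)=0$. Also $\sigma xf\to0$ at $x_h$, so (\ref{AB}) gives
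\begin{equation}\label{ratio}
u_x=\frac{\int_{x_h}^x\sigma\,w(1-w^2)\,dy/(2y)}{\int_{x_h}^x\sigma B\,dy}\ge0 ,
\end{equation}
where the denominator equals $\sigma xf>0$.

{\it Step 3: the case $x_h>0$.} The limit $w_h$ exists, and $B\to x_hA_h/(x_h+2a)$. Positivity of the denominator in (\ref{ratio}) gives $A_h\ge0$.

Suppose that $A_h=0$ and $w\not\equiv0$. Then $0<w_h<1$, so $u_x\to\infty$ by (\ref{ratio}). It follows that $dA/dx\to-\infty$. Then $N_x\le A<0$ just outside $x_h$, which is impossible. So $A_h=0$ occurs only for the extremal Wu-Yang BH. This is not an equilibrium state for $T>0$, because $M_W'(x_e)=0<TS'(x_e)$.

Suppose that $A_h>0$. By (\ref{ratio}), $w$ is $C^1$ up to $x_h$, so $\sigma_h>0$. Also $u_x\le Cu$ near $x_h$, so $u_h>0$. Extend $w$ slightly inwards as a $C^1$ function, move $x_h$ in either direction, and solve (\ref{e1}) from the new horizon. The linearization of (\ref{e1}) gives $dM/dx_h=\sigma_hA_h>0$. Minimality and (\ref{TH}) now give $T=T_H>0$.

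To see smoothness, use $\ln(x-x_h)$ as the independent variable. The quantities $(x-x_h,\,w,\,u_x,\,N/(x-x_h))$ obey an analytic autonomous system. By (\ref{AB}) and (\ref{ratio}) they approach a fixed point at the rate $O(x-x_h)$. Its eigenvalues are $1,0,-1,-1$. The orbit therefore lies on the one-dimensional unstable manifold, which is an analytic graph over $x$. (For such singular points, compare Breitenlohner et al.\ (1994).)

{\it Step 4: an estimate near $x=0$.} This step covers both $x_h=0$ and small $x_h>0$. By (\ref{AB}) and (\ref{e3}), $v=xu_x/u\ge0$ satisfies
\begin{equation}\label{v}
xv_x=v-v^2+\frac{\frac12w(1+w)-Bv}{f}.
\end{equation}
At a horizon, $v=w(1+w)/2B$. We have $B\le1+Cx$, with $C$ depending only on $a$. Indeed, $A\le1+2x$; if $f\le1$ then $x/Z\le1$, and if $f>1$ then $A-f\le2x$.

Hence there are $\delta_0,\eta>0$, depending only on $a$, with the following property. If $x_h<\delta\le\delta_0$ and $u(\delta)\le\eta$, then $f\le2$, $B\le1.1$ and $w(1+w)/2\ge0.9$ on $(x_h,\delta]$. On this interval $xv_x\ge0.03$ whenever $v\le3/4$. If $v\le3/4$ at some point, then on moving inwards $v$ either becomes negative or reaches the horizon with $v\le3/4$. Both are impossible. Thus $v>3/4$, and
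\begin{equation}\label{u1}
u(x)\le\eta\,(x/\delta)^{3/4}\qquad\text{on }(x_h,\delta].
\end{equation}

Suppose in addition that $B\ge1/2$ on a smaller interval $(x_h,\delta']$. There $xv_x\le v-v^2$ whenever $v>2$. On moving inwards, such a $v$ either blows up at some $x>x_h$ or reaches the horizon with $v>2$. Again both are impossible. Hence
\begin{equation}\label{u2}
v\le2,\qquad u_x\le2\eta\,\delta^{-3/4}x^{-1/4}\qquad\text{on }(x_h,\delta'].
\end{equation}

{\it Step 5: the case $x_h=0$.} Since $V/x$ is integrable at $0$ and $w$ is monotone, $u(0+)=0$. We claim that $\mu(0+)=0$. On $(0,\epsilon]$, replace $u$ by $u(\epsilon)x/\epsilon$. Define a new $\mu$ there by integrating (\ref{e1}) from $\mu(0)=0$, with $f$ replaced by its upper bound $1+\lambda x$. The new value of $\mu(\epsilon)$ is $O(u(\epsilon)^2)$. If the old $\mu(0+)$ were positive, this would lower $\mu$ on $(0,\epsilon]$ for small $\epsilon$, and would lower $M$ by Step 1. This proves the claim.

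By (\ref{u1}), $A=1+O(x^{1/2})$. If $a=0$, then $B=A$. If $a>0$, then $\mu\to0$ forces $f\to1$. In both cases $B\to1$, so (\ref{u2}) applies. It follows that $\mu=O(x^{3/2})$, and that $f$ and $B$ are $1+O(x^{1/2})$.

Equation (\ref{v}) becomes $xv_x=1-v^2+O(x^{1/2})$ with $3/4<v\le2$. Hence $v=1+O(x^{1/2})$. Therefore $u/x\to b>0$ and $\mu/x^2\to4Q^2b^2$, at the same rate. With $\ln x$ as the independent variable, $(x,\,u/x,\,v,\,\mu/x^2)$ obey an analytic autonomous system. The limit is a fixed point with eigenvalues $1,0,-2,-2$. As in Step 3, $u$, $f$ and $\sigma$ are analytic in $x=r^2$, with $u(0)=0$, $f(0)=1$ and $\sigma(0)>0$. The centre is smooth. \eop

This proves the opening assertions of the theorem.

\section{Absence of phase transition for large charge}

\subsection{Calculation of a mass bound}

Consider an equilibrium state. Put $z=(1-V)/2$ and $h=x/(x+2a)$. For functions $P(x),R(x)$ and a constant $K>0$ with $R^2\le KP$, define
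\[
\Phi(x,w)=P+2Q^2Rz+Q^4Kz^2,\qquad D=N-\Phi .
\]
Then $K\Phi\ge(R+Q^2Kz)^2\ge0$. Since $z_w^2=4w^2V$, we get $\Phi_w^2\le16Q^4K\Phi\,w^2V$, and hence
\[
4Q^2h\Phi w_x^2+\Phi_ww_x+Q^2Kw^2V/h\ge0 .
\]
By (\ref{fb}) and (\ref{AB}), $N_x\le M_W'+2Q^2z/x-4Q^2hNw_x^2$. Combining the two inequalities gives
\begin{equation}\label{D}
D_x+4Q^2hw_x^2\,D\le-E,\qquad E=P_x-M_W'+Q^2\Big[2z\Big(R_x-\frac1x\Big)-\frac{Kw^2V}h\Big].
\end{equation}
The coefficient $hw_x^2$ is integrable by Lemma \ref{reg}. So, wherever $E\ge0$, the inequality $D\le0$ propagates outwards. We make two choices of $\Phi$, one for the exterior and one for the interior.

\begin{lemma}\label{outer}
Let $x_0\ge\max(x_e,x_*,x_h)$ and $K=8/[x_0(4x_0+1)]$. If $N\le Q^4Kz^2$ at $x_0$, then $M\ge M_W(x_0)$. The inequality is strict unless $w\equiv0$.
\end{lemma}

\pf For $\tau=x/x_0-1\ge0$ and $\ell=\ln(1+\tau)$, take
\[
P=M_W(x)-M_W(x_0),\qquad R=\tau+\ell .
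\]
We first check that $R^2\le KP$. Put $c=(4x_0+1)/(4x_0+2)$, so that $c\ge4/5$ because $x_0\ge3/4$. Using $Q^2\le2x_0^2+x_0$ and $\tau^2/2-\tau+\ell\ge0$, we find
\[
KP\ge4\tau^2-\frac4c\Big(\frac{\tau^2}2-\tau+\ell\Big)\ge\frac32\tau^2+5(\tau-\ell).
\]
Thus $KP-R^2\ge g(\tau):=\tau^2/2+5(\tau-\ell)-2\tau\ell-\ell^2$. Here $g(0)=0$ and
\[
(1+\tau)g'=2(\tau+2)\Big[\frac{\tau(\tau+4)}{2(\tau+2)}-\ell\Big].
\]
The bracket vanishes at $\tau=0$. Its derivative is
\[
\frac12+\frac2{(\tau+2)^2}-\frac1{1+\tau}\ \ge\ \frac2{\tau+2}-\frac1{1+\tau}\ \ge\ 0 .
\]
Hence $g\ge0$.

Next, $x_0\ge x_*$ is exactly the condition $K(x_0+2a)\le2$. So $K/h\le2/x_0$ for $x\ge x_0$. Since $R_x-1/x=1/x_0$,
\[
E\ge\frac{2Q^2}{x_0}(z-w^2V)=\frac{Q^2}{x_0}\,w^4(3-2w^2).
\]
By hypothesis $D(x_0)\le0$. Since $xw^2\to0$, we have $D(\infty)=M_W(x_0)-M$. Now apply (\ref{D}). \eop

Take $x_0=x_h$, where $N=0$, and compare with the Wu-Yang BH of the same horizon radius. This shows that, for every $Q$,
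\begin{equation}\label{nohair}
\text{an equilibrium state with }x_h\ge\max(x_e,x_*)\text{ is a Wu-Yang BH.}
\end{equation}

\begin{lemma}\label{inner}
If $Q\ge Q_c$, an equilibrium state that is a soliton has $M>M_e$.
\end{lemma}

\pf Take $x_0=x_e$, with $c$ and $K$ as above, so that $K=4/(cQ^2)$. For $\xi=x/x_e\in(0,1]$, choose
\[
P=cQ^2(1-\xi)^2,\qquad R=2(\xi-1).
\]
Then $R^2=KP$, and $\Phi=Q^4Kz^2$ at $\xi=1$. By Lemma \ref{outer}, it suffices to show that $D(x_e)\le0$.

We have $K(x_e+2a)\le2$, as before. We also have $2aK\le1$. For $x_e\ge1$ this follows from $a<1/4$, and for $x_e\le1$ it follows from $8a\le x_e(4x_e-3)$. Therefore
\[
\frac Kh=\frac K{x_e}\Big[x_e+2a+2a\,\frac{1-\xi}\xi\Big]\le\frac{1+\xi}{x_e\xi}.
\]
A direct calculation gives $P_x-M_W'=Q^2(1-\xi)^2/(x_e\xi)$. With $q=1-w^2$, we obtain
\[
\frac{x_e\xi}{Q^2}E\ \ge\ \xi^2-3\xi q^2+(1+\xi)q^3\ \ge\ \frac{\xi^2(1-\xi)^2}{(1+\xi)^2},
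\]
the minimum over $q\ge0$ being at $q=2\xi/(1+\xi)$. Hence $E\ge0$ and
\[
\int_0^{x_e}E\,dx\ \ge\ Q^2\int_0^1\frac{\xi(1-\xi)^2}{(1+\xi)^2}\,d\xi=Q^2\Big(8\ln2-\frac{11}2\Big)>\frac{Q^2}{24}.
\]

At the centre $N=a$ and $z=1/2$, so
\[
D(0)=a-\frac{Q^2(1-c)^2}c=a-\frac{x_e}{2(4x_e+1)} .
\]
If $x_e\ge9/8$, then $D(0)<13/88<39/256\le Q^2/24$. If $3/4\le x_e\le9/8$, then $a\le3x_e/16$, and
\[
D(0)\le\Big(\frac3{16}-\frac1{11}\Big)x_e<\frac5{48}x_e\le\frac{Q^2}{24}.
\]
While $D>0$, (\ref{D}) gives $D_x\le-E$. So $D$ becomes non-positive before $x_e$, and it remains so. \eop

\subsection{Analysis of the free energy}

Let $Q\ge Q_c$. By Lemmas \ref{reg} and \ref{inner}, the equilibrium state at $T=0$ is the extremal BH. So every configuration has $M\ge M_e$.

Let $T>0$. A configuration with $x_h\le x_e$ has $M-TS\ge M_e-TS(x_e)$. A slightly larger Wu-Yang BH has a smaller value, because $M_W'(x_e)=0$. So an equilibrium state has $x_h>x_e$, and it is a Wu-Yang BH by (\ref{nohair}).

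Since $x_e\ge3/4$ and $\Pi>0$ for $x\ge1/2$, we have $T_W'>0$ on $[x_e,\infty)$. Thus $T_W(x_h)=T$ has exactly one solution, which is analytic in $T$. This proves part (a).

\section{Phase transition for small charge}

\subsection{Calculation of the ground state mass}

Let $Q<Q_c$, and let $f_e$ be the metric function of the extremal BH. Near its horizon,
\[
xf_e=\kappa\,(x-x_e)^2\,[1+o(1)],\qquad \kappa=\frac{4x_e+1}{2(x_e+2a)} .
\]
The condition $x_e<x_*$ is equivalent to $\kappa<2/x_e$. This is the violation of the AdS$_2$ bound.

On any interval $0<s<s_0$, the infimum of $\int4s^2\phi_s^2\,ds\big/\int\phi^2ds$ over compactly supported $\phi$ is $1$. Hence some $\phi$ with compact support in $(x_e,\infty)$ has
\[
{\cal E}=\int\big(4xf_e\phi_x^2-2\phi^2/x\big)\,dx<0 .
\]
Put $w=\epsilon\phi$, and solve (\ref{e1}) starting from the extremal solution to the left of the support. For small $\epsilon$ this is a configuration, and its mass is $M_e+\epsilon^2Q^2{\cal E}+O(\epsilon^4)$. Therefore
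\[
M_0:=F(0)<M_e .
\]
By Lemma \ref{reg}, every equilibrium state at $T=0$ is a smooth soliton.

\subsection{Analysis of the Hawking-Page transition}

The function $F$ is concave and nonincreasing. Comparison with any one BH shows that $F\to-\infty$. So
\[
T_{HP}=\sup\{T:F(T)=M_0\}
\]
is finite, and $F=M_0$ on $[0,T_{HP}]$. For $T>T_{HP}$ we have $F<M_0$, so the equilibrium states are BHs. For $T<T_{HP}$ they are solitons, since a state with $S>0$ would make $F<M_0$ at a slightly higher temperature.

It remains to show that $T_{HP}>0$ and that the entropy jumps. Take equilibrium BHs at temperatures $T_n\downarrow T_{HP}$. By Lemma \ref{compact}, a subsequence converges to an equilibrium state at $T_{HP}$. We claim that the limit has $x_h>0$.

Suppose not. Then $x_{h,n}\to0$, and the limit is a smooth soliton with $\mu(0)=0$. Since $\mu_n\ge a$, this forces $a=0$. In that case $B=A$ and $Z=x$.

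Choose $\delta\le\delta_0$ such that the soliton has $u(\delta)<\eta$. For large $n$, (\ref{u1}) holds for the $n$th BH. Hence $A\ge1-4Q^2u_n^2/x\ge1/2$ on $(x_{h,n},\delta']$, with $\delta'$ independent of $n$. Then (\ref{u2}) and Lemma \ref{compact} bound $\int_{x_{h,n}}^\infty w_{n,x}^2\,dx$ uniformly. By (\ref{e2}), $\sigma_{h,n}$ stays away from zero. Therefore
\[
T_n=\frac{\sigma_{h,n}A_{h,n}}{2\pi\sqrt{x_{h,n}}}\to\infty ,
\]
which is a contradiction. This proves the claim.

So a BH is in equilibrium at $T_{HP}$, together with the soliton. This cannot happen at zero temperature, so $T_{HP}>0$. Using this BH as a trial state gives $F(T)\le M_0-(T-T_{HP})S(x_h)$. Hence
\[
F'(T_{HP}+)\le-S(x_h)<0=F'(T_{HP}-).
\]

Finally, a configuration with $x_h\le x_*$ has $M-TS\ge M_0-TS(x_*)$. For large $T$ this exceeds $M_W(2x_*)-TS(2x_*)$. The equilibrium state is then a Wu-Yang BH by (\ref{nohair}), and it is unique because $T_W'>0$ for $x\ge x_*$. This proves part (b).

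\subsection{Analysis of the Davies points}

We first bound $F$ from above. Take $w=b/(x+b)$ with $b>0$. Define $\mu$ by integrating (\ref{e1}) from $\mu(0)=0$, with $f$ replaced by $1+\lambda x$. If $N$ has zeros, keep only the region outside the largest one. By (\ref{fb}) this is a configuration. Elementary integration gives
\begin{equation}\label{trial}
M=Q^2\Big(\frac56+\frac{4\lambda b}3-\ln b\Big).
\end{equation}
The choice $b=3/(4\lambda)$ shows that, for all $T\ge0$,
\begin{equation}\label{up}
F(T)\le Q^2\Big(\frac{11}6+\ln\frac{4\lambda}3\Big).
\end{equation}

Along the Wu-Yang family, $F_W=M_W-T_WS$ obeys $F_W'=-ST_W'$. Its least value on $[x_e,x_+]$ is therefore taken at $x=x_-$. At this point
\begin{equation}\label{dav}
Q^2(3x+2a)=x\,[\,x(1-2x)-2a(1+6x)\,].
\end{equation}
It follows that $Q^2\le x/3$, $a<1/12$, and
\[
a<a_1:=\frac{x(1-2x)}{2(1+6x)}<\frac x2 .
\]
Moreover $x\le1/4$. Otherwise $x\Pi'-\Pi=x^2(4x-1)+2a(6x^2-Q^2)$ would be positive, whereas $\Pi'\le0$ at the smaller zero.

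Eliminating $Q^2$ from $T_WS$ with (\ref{dav}) gives
\[
3(3x+2a)\,\big[F_W+Q^2\ln x-Q^2\big]=6a^2-(54x^2+3x)a+2x^2-x^3=:H(a).
\]
If $x\le1/18$, then $H\ge6a^2-6ax+\frac{35}{18}x^2>0$. If $x\ge1/18$, then $H$ decreases on $[0,a_1]$, so
\[
H(a)\ge H(a_1)=\frac{2x^2(1-6x)^2(1+4x)}{(1+6x)^2}\ge0 .
\]
Hence $F_W(x_-)\ge Q^2(1+\ln4)$. On the other hand, $a<1/12$ gives $\lambda<9/8$, so (\ref{up}) yields
\[
F(T)<Q^2\Big(\frac{11}6+\ln\frac32\Big)<Q^2(1+\ln4)\le F_W(x_h)\qquad\text{for }x_e\le x_h\le x_+ .
\]
This proves part (c) and completes the proof of the theorem.

\section{conclusion}

Five-dimensional EYMGB theory with Wu-Yang boundary data has a Hawking-Page transition exactly when $Q<Q_c$. In Einstein gravity the condition is $Q^2<15L^2/8$, and the Gauss-Bonnet term widens this range. The cold phase is a soliton, so the transition cannot be seen in the free energy of the Wu-Yang family alone. By part (c), the Davies points of that family, its small BH/large BH transition and its critical point all lie above the true free energy.

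The agreement between $Q_c$ and the near-horizon bound is not automatic. In four dimensions that bound gives the charge $\sqrt5L/2\approx1.12L$, while Kichakova et al.\ (2015) find numerically that the instability persists up to about $1.26L$.

Two remarks concern the setting of Biswas and Chakraborty (2011). First, for $\Lambda=0$ we have $f\le1$, so (\ref{trial}) holds with $\lambda=0$ and is unbounded below as $b\to\infty$. No equilibrium exists in that case, which is why a negative cosmological constant is needed. Second, they asked whether the area law should be modified. The identity $dM/dx_h=\sigma_hA_h$ of Step 3 gives $T=T_H$ with the Jacobson-Myers entropy, but not with the area law when $\alpha>0$.

Our results are classical and are restricted to the spherically symmetric magnetic sector. For $Q<Q_c$ we have shown that an equilibrium BH with hair must have $r_h^2<x_*$. We have not decided whether such BHs occupy a range of temperatures above $T_{HP}$. That question, and the effect of non-spherical configurations, are left for further work.\\

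{\bf References :}\\

\noindent
$[1]$ Bekenstein, J. D. : {\it Phys. Rev. D} {\bf 7}, 2333 (1973).\\
$[2]$ Hawking, S. W. : {\it Commun. Math. Phys.} {\bf 43}, 199 (1975).\\
$[3]$ Davies, P. C. W. : {\it Proc. Roy. Soc. Lond. A} {\bf 353}, 499 (1977).\\
$[4]$ Hawking, S. W., Page, D. N. : {\it Commun. Math. Phys.} {\bf 87}, 577 (1983).\\
$[5]$ Chamblin, A., Emparan, R., Johnson, C. V., Myers, R. C. : {\it Phys. Rev. D} {\bf 60}, 064018 (1999).\\
$[6]$ Cai, R.-G. : {\it Phys. Rev. D} {\bf 65}, 084014 (2002).\\
$[7]$ Cveti\v c, M., Nojiri, S., Odintsov, S. D. : {\it Nucl. Phys. B} {\bf 628}, 295 (2002).\\
$[8]$ Biswas, R., Chakraborty, S. : {\it A study of phase transition in black hole thermodynamics}, arXiv:1104.3723 (2011).\\
$[9]$ Mazharimousavi, S. H., Halilsoy, M. : {\it Phys. Rev. D} {\bf 76}, 087501 (2007).\\
$[10]$ Flores-Alfonso, D., Larios, B. O. : {\it Meronic AdS black holes in Gauss-Bonnet theory}, arXiv:2005.08437 (2020).\\
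$[11]$ Okuyama, N., Maeda, K. : {\it Phys. Rev. D} {\bf 67}, 104012 (2003).\\
$[12]$ Brihaye, Y., Radu, E. : {\it Magnetic solutions in AdS$_5$ and trace anomalies}, arXiv:0706.4378 (2007).\\
$[13]$ Mann, R. B., Radu, E., Tchrakian, D. H. : {\it Phys. Rev. D} {\bf 74}, 064015 (2006).\\
$[14]$ Kichakova, O., Kunz, J., Radu, E., Shnir, Y. : arXiv:1503.01268 (2015).\\
$[15]$ Miyashita, S., Maeda, K. : {\it AdS monopole black hole and phase transition}, arXiv:1610.07350 (2016).\\
$[16]$ Whiting, B. F., York, J. W. : {\it Phys. Rev. Lett.} {\bf 61}, 1336 (1988).\\
$[17]$ Louko, J., Simon, J. Z., Winters-Hilt, S. N. : {\it Phys. Rev. D} {\bf 55}, 3525 (1997).\\
$[18]$ Sudarsky, D., Wald, R. M. : {\it Phys. Rev. D} {\bf 46}, 1453 (1992).\\
$[19]$ Lee, K., Nair, V. P., Weinberg, E. J. : {\it Phys. Rev. Lett.} {\bf 68}, 1100 (1992).\\
$[20]$ Breitenlohner, P., Freedman, D. Z. : {\it Annals Phys.} {\bf 144}, 249 (1982).\\
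$[21]$ Hartnoll, S. A., Herzog, C. P., Horowitz, G. T. : {\it JHEP} {\bf 12}, 015 (2008).\\
$[22]$ Boucher, W. : {\it Nucl. Phys. B} {\bf 242}, 282 (1984).\\
$[23]$ Townsend, P. K. : {\it Phys. Lett. B} {\bf 148}, 55 (1984).\\
$[24]$ Jacobson, T., Myers, R. C. : {\it Phys. Rev. Lett.} {\bf 70}, 3684 (1993).\\
$[25]$ Breitenlohner, P., Forg\'acs, P., Maison, D. : {\it Commun. Math. Phys.} {\bf 163}, 141 (1994).

\end{document}
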